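\documentclass[envcountsame, envcountsect]{llncs}

\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Constructing Pairing-Friendly Elliptic Curves Below the Brezing-Weng $\rho$-Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a new method for constructing complete families of ordinary elliptic curves with prescribed embedding degree $k$. It lowers the smallest known $\rho$-value from $3/2$ to $18/13$ for $k = 5$, $15$, and $30$, and from $4/3$ to $64/51$ for $k = 7$, $14$, $21$, and $42$. More generally, let $k = mn$, where $m$ divides $6$ and $n \geq 5$ is prime to $6$. We show that the value $(n+1)/\varphi(n)$ given by the cyclotomic constructions is never optimal. This improves the best known $\rho$-value for $29$ of the $50$ embedding degrees tabulated by Freeman, Scott, and Teske \cite{fst}. All of our families have discriminant $3$.
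\end{abstract}

\section{Introduction}
\label{s:intro}

Protocols such as identity-based encryption \cite{bf} and short signatures \cite{bls} need an elliptic curve $E$ over a finite field $\F_q$ and a large prime $r$ dividing $\#E(\F_q)$ for which the Weil or Tate pairing can be computed. The pairing takes values in $\F_{q^k}$, where the {\it embedding degree} $k$ is the order of $q$ modulo $r$. The desired security level determines $k$, and one then wants the ratio $\rho = \log q/\log r$ to be as close to $1$ as possible.

Families of curves of prime order, for which $\rho = 1$, are known for five embedding degrees. They are due to Miyaji, Nakabayashi, and Takano \cite{mnt} for $k = 3$, $4$, and $6$, to Freeman \cite{free} for $k = 10$, and to Barreto and Naehrig \cite{bn} for $k = 12$. The method of Cocks and Pinch (see \cite{fst}) applies to every $k$ but gives $\rho \approx 2$. Between these extremes lie the cyclotomic families of Barreto, Lynn, and Scott \cite{bls1} and of Brezing and Weng \cite{bw}, which were extended and tabulated by Freeman, Scott, and Teske \cite{fst}. Kachisa, Schaefer, and Scott \cite{kss}, Yoon \cite{yoon}, and Gasnier and Guillevic \cite{gg} obtained further families by using other generators of cyclotomic fields and their quadratic extensions; in particular, Yoon improved the table of \cite{fst} at $k = 16$, $22$, $28$, and $46$.

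This paper concerns the embedding degrees
\begin{equation}
\label{eq:k}
k = mn, \qquad m \in \{1,2,3,6\}, \qquad n \geq 5, \qquad \gcd(n,6) = 1.
\end{equation}
Apart from $1$, $2$, $3$, and $6$, these are all the positive integers divisible by neither $4$ nor $9$. For such $k$ the cyclotomic families and their variants lead to $\rho = (n+1)/\varphi(n)$, which we call the {\it Brezing-Weng value}. For $k \leq 50$ the only published family we know of that does better is Freeman's family with $k = 10$.

We show that the Brezing-Weng value can always be lowered. The known families come from one formula for the Frobenius element, which involves a variable $x$ and a constant $\gamma$. In Section \ref{s:method} we make both $x$ and $\gamma$ polynomials in a new variable. The formula then acquires poles, and these must be cancelled by zeros of its numerator. At certain poles we can choose whether to give up a factor of $r$ or a factor of the cofactor $\#E(\F_q)/r$, and the second choice lowers $\rho$.

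In Section \ref{s:57} we arrange for this choice to be available as often as possible when $n = 5$ or $7$. The resulting values are $\rho = 18/13$ and $\rho = 64/51$, so that $\rho - 1$ drops by almost a quarter. In Section \ref{s:constant} we relate the method to the existing constructions. In Section \ref{s:higher} we obtain
$$
\rho \leq \frac{(n+1)^2}{(n+1)\varphi(n) + 1} < \frac{n+1}{\varphi(n)}
$$
for every $k$ as in (\ref{eq:k}). We do not reach $\rho = 1$, so Freeman's problem of finding further families of prime order \cite[\S 6]{free} remains open. Our polynomials also have large degree, and we make no claim of an advantage at present key sizes. We return to these limitations in Section \ref{s:conclusion}.

\section{A Framework for Constructing Families with a Moving Parameter}
\label{s:method}

In this section we reduce the construction of a family to the choice of one rational function. The main result is Theorem \ref{t:method}, which computes $\rho$ in terms of that function. We use the following form of the definition of a complete family in \cite{fst}; it is slightly more restrictive than the original.

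\begin{definition}
\label{d:family}
Let $k \geq 3$, and let $D$ be a positive square-free integer. A triple $(t,r,q)$ of polynomials in $\Z[y]$ is a {\it complete family with embedding degree $k$ and discriminant $D$} if:
\begin{enumerate}
\item $r$ and $q$ are nonconstant and irreducible, with positive leading coefficients.
\item No prime divides $r(y_0)q(y_0)$ for all $y_0 \in \Z$.
\item $r$ divides $q+1-t$ and $\Phi_k(t-1)$, where $\Phi_k$ is the $k$th cyclotomic polynomial.
\item $4q - t^2 = Dg^2$ for some $g \in \Z[y]$.
\end{enumerate}
The {\it $\rho$-value} of the family is $\deg q/\deg r$.
\end{definition}

If $y_0$ is large and $r(y_0)$ and $q(y_0)$ are prime, then the Complex Multiplication method produces an ordinary curve over $\F_{q(y_0)}$ with trace $t(y_0)$ and embedding degree $k$ with respect to $r(y_0)$; see \cite{fst}. Schinzel's Hypothesis H \cite{ss} asserts that conditions (1) and (2) guarantee infinitely many such $y_0$. As with all earlier families, this is the only conjectural step in passing from a family to curves. None of our theorems depends on it.

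Throughout the paper $K = \Q(\sqrt{-3})$, with ring of integers $\OO = \Z[\omega]$, where $\omega^2 + \omega + 1 = 0$. For a prime $\ell$ we write $\OO_\ell = \OO \otimes \Z_\ell$. A bar denotes conjugation in $K$; on polynomials it acts on the coefficients and fixes the variables. We always describe $t$ and $q$ through a Frobenius element $\pi$, by
$$
t = \pi + \bar\pi, \qquad q = \pi\bar\pi.
$$
Our $\pi$ will have denominators, and its degree will be too large to test irreducibility directly. We deal with both difficulties by carrying along a spare parameter $\lambda$ and specializing it at the end.

\begin{proposition}
\label{p:specialize}
Let $\pi \in K[y,\lambda]$ and $r \in \Q[y,\lambda]$, and suppose that:
\begin{enumerate}
\item $q$ and $r$ are irreducible in $\Q[y,\lambda]$ and have degree at least $2$ in $y$.
\item $r$ divides $q+1-t$ and $\Phi_k(t-1)$.
\item For every prime $\ell$ there is a $\lambda_\ell \in \Q_\ell$ with $\pi(0,\lambda_\ell) \in \OO_\ell^*$.
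\end{enumerate}
Then there is a complete family with embedding degree $k$ and discriminant $3$ whose polynomials $q$ and $r$ have degrees $\deg_y q$ and $\deg_y r$.
\end{proposition}

\begin{proof}
Write $q = \sum q_i(\lambda)y^i$. By (1) the $q_i$ have no common factor, so $\sum a_iq_i = 1$ for some $a_i \in \Q[\lambda]$. Let $S$ be a finite set of primes that contains every prime up to $\deg_y(qr)$ and every prime occurring in a denominator of $\pi$ or of an $a_i$. The ring $\Z_S$ of $S$-integers is dense in $\prod_{\ell \in S}\Q_\ell$. By (3), there are therefore $\lambda_0 \in \Z_S$ and an integer $B > 0$ such that $\pi(0,\lambda_0 + Bj) \in \OO_\ell^*$ for all $j \in \Z$ and all $\ell \in S$. By Hilbert's irreducibility theorem \cite[Chapter 9]{serre}, we can choose $j \in \Z$ so that $q$ and $r$ remain irreducible, and keep their degrees in $y$, when $\lambda = \lambda_0 + Bj$. We fix this value of $\lambda$.

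Scale $r$ to be a primitive polynomial in $\Z[y]$ with positive leading coefficient. Then $r(0) \neq 0$; let $c$ be its largest divisor composed of primes in $S$. If $T$ is a product of sufficiently high powers of the primes in $S$, then $\pi(Ty) \in \OO[y]$ and $r(Ty)/c \in \Z[y]$. We claim that $(t(Ty),\, r(Ty)/c,\, q(Ty))$ is a complete family.

The value of $r(Ty)q(Ty)/c$ at $y = 0$ is divisible by no prime in $S$. If $\ell \notin S$, then $r(Ty)/c$ is nonzero modulo $\ell$ because $r$ is primitive, and $q(Ty)$ is nonzero modulo $\ell$ because $\sum a_iq_i = 1$. Their product has degree less than $\ell$, so it does not vanish on all of $\F_\ell$. This proves condition (2) of Definition \ref{d:family}, and conditions (1) and (3) follow by Gauss's lemma. Finally, $\pi(Ty) - \bar\pi(Ty) = g\sqrt{-3}$ with $g \in \Z[y]$, which gives condition (4).
\qed
\end{proof}

From now on $k = mn$ is as in (\ref{eq:k}), and $\eps \in K$ is a primitive $m$th root of unity. Let $\gamma$ be an element of $K$ or of $K(y)$ with $\gamma^n \neq \bar\gamma^n$, and put $\kappa = \gamma/\bar\gamma$. Our starting point is the formula
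\begin{equation}
\label{eq:pi}
\pi = 1 + \left(\frac{\eps x}{\bar\gamma} - 1\right)e, \qquad \mbox{where} \quad e = \frac{x^n - \gamma^n}{\bar\gamma^n - \gamma^n}.
\end{equation}
Note that $e + \bar e = 1$. For constant $\gamma$ this formula underlies the existing constructions (see Section \ref{s:constant}). We need three facts about it. The first is the reason it gives embedding degree $k$. We write $\Phi_n(a,b) = b^{\varphi(n)}\Phi_n(a/b)$.

\begin{lemma}
\label{l:divides}
Let $\gamma \in K(y)$ and $R = \Phi_n(x,\gamma)$. Then $R\bar R$ is irreducible in $\Q(y)[x]$ and divides both $q+1-t$ and $\Phi_k(t-1)$.
\end{lemma}

\begin{proof}
Since $3 \nmid n$, the polynomial $\Phi_n$ is irreducible over $K$, so $R$ is irreducible over $K(y)$. Since $\gamma^n \neq \bar\gamma^n$, the polynomials $R$ and $\bar R$ are coprime. Hence $R\bar R$ is irreducible over $\Q(y)$. One of its roots is $x = \zeta\gamma$, where $\zeta$ is a primitive $n$th root of unity. There $e = 0$ and $\bar e = 1$, so $\pi = 1$ and $\bar\pi = \bar\eps\zeta$. Thus $q + 1 - t = (\pi-1)(\bar\pi-1)$ vanishes at this root, and $t - 1 = \bar\eps\zeta$ is a primitive $k$th root of unity.
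\qed
\end{proof}

The second fact will supply hypothesis (3) of Proposition \ref{p:specialize}.

\begin{lemma}
\label{l:local}
Let $\gamma \in K^*$ satisfy $\kappa \equiv -1 \pmod{\sqrt{-3}}$. Then for every prime $\ell$ there is an $x \in \Q_\ell$ for which $\pi \in \OO_\ell^*$.
\end{lemma}

\begin{proof}
At $x = 0$ we have $\pi = 1/(1-\kappa^n)$. This settles every $\ell$ for which $1 - \kappa^n \in \OO_\ell^*$, including $\ell = 3$. Suppose then that $\ell \neq 3$ and $1 - \kappa^n \notin \OO_\ell^*$. Formula (\ref{eq:pi}) is unchanged when $x$ and $\gamma$ are multiplied by the same rational number, so we may assume that $\gamma$ lies in $\OO_\ell$ but not in $\ell\OO_\ell$.

If $\gamma$ is not a unit, then $\ell$ splits in $K$. We can identify $\OO_\ell$ with $\Z_\ell \times \Z_\ell$ so that $\gamma = (a,b)$ and $\bar\gamma = (b,a)$. Write $\eps = (\eps_1,\eps_2)$. Taking $x = a$ gives $e = (0,1)$ and $\pi = (1,\eps_2)$, which is a unit.

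If $\gamma$ is a unit, then $\gamma^n \equiv \bar\gamma^n \pmod{\ell}$. Write $\gamma = \gamma_0\gamma_1$, where $\gamma_0$ has finite order prime to $\ell$ and $\gamma_1 \equiv 1 \pmod \ell$. Then $\eta = \gamma_0/\bar\gamma_0$ satisfies $\eta^n = 1$. It follows that $x_0 = \gamma_0\eta^{(n-1)/2}$ is fixed by conjugation, and that $x_0^n = \gamma_0^n = \bar\gamma_0^n$.

Now let $e_0 \in \OO_\ell$ be any element with $e_0 + \bar e_0 = 1$. The element $\bar e_0\gamma_1^n + e_0\bar\gamma_1^n$ lies in $1 + n\ell\Z_\ell$. Since $n$ is odd, it equals $x_1^n$ for some $x_1 \in 1 + \ell\Z_\ell$. For $x = x_0x_1$ we have $x^n = \gamma^n + e_0(\bar\gamma^n - \gamma^n)$, so $e = e_0$ and
$$
\pi \equiv 1 + (\xi - 1)e_0 \pmod \ell, \qquad \mbox{where} \quad \xi = \eps x_0/\bar\gamma_0 \in \OO_\ell^*.
$$
If $\ell$ splits, this is a unit for $e_0 = (0,1)$. If $\ell$ is inert, it vanishes for at most one residue of $e_0$. But $e_0$ may be any element of $-\omega + \sqrt{-3}\,\Z_\ell$, and so it has $\ell \geq 2$ possible residues.
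\qed
\end{proof}

The third fact is that $q$ stays irreducible however $\gamma$ is made to move.

\begin{lemma}
\label{l:irred}
If $\gamma \in K(y)$ and $\kappa$ is not constant, then $q$ is irreducible in $\Q(y)[x]$.
\end{lemma}

\begin{proof}
Setting $w = x/\bar\gamma$, we have $(1-\kappa^n)\pi = P(w,\kappa)$, where
$$
P(w,z) = \eps w^{n+1} - w^n - \eps z^nw + 1.
$$
We first show that the complex projective plane curve $\Gamma$ defined by $P = 0$ is smooth. It has degree $n+1$ and meets the line at infinity in the $n+1$ distinct points $w(w^n - z^n) = 0$, so it is smooth there. At an affine point we have $w \neq 0$. Thus $\partial P/\partial z = 0$ forces $z = 0$, and then $\partial P/\partial w = 0$ forces $\eps w = n/(n+1)$. In that case $|w^n(\eps w - 1)| < 1$, so $P \neq 0$.

Suppose that $P(w,\kappa(y))$ is reducible over $\C(y)$. Then it has a factor of degree $j$ in $w$, with $1 \leq j \leq (n+1)/2 \leq n-1$. For all but finitely many $y \in \C$, the roots of this factor give a divisor $D_y$ on $\Gamma$ consisting of $j$ distinct points on the line $z = \kappa(y)$. A rational map from a line to an abelian variety is constant, so the $D_y$ are linearly equivalent. They are not all equal, because $\kappa$ is not constant. On the other hand, the canonical system of $\Gamma$ is cut out by the plane curves of degree $n-2$, and any $j \leq n-1$ distinct points impose independent conditions on these curves. The Riemann-Roch theorem then gives $h^0(D_y) = 1$, a contradiction.

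Hence $\pi$ is irreducible over $K(y)$, and it remains to see that $\bar\pi$ is not a scalar multiple of $\pi$. The coefficients of $x^n$ in $\pi$ and $\bar\pi$ are nonzero and opposite, so the scalar would be $-1$. But the constant terms of $\pi$ and $\bar\pi$ have sum $1$.
\qed
\end{proof}

We now take $\gamma$ to be a polynomial coprime to $\bar\gamma$. The polynomial $\Phi_n(\gamma,\bar\gamma)$ lies in $\Q[y]$, and its roots are the numbers $\theta$ for which $\kappa(\theta)$ is a primitive $n$th root of unity.

\begin{definition}
A root $\theta$ of $\Phi_n(\gamma,\bar\gamma)$ is {\it split} if $\sqrt{-3} \in \Q(\theta)$.
\end{definition}

Equivalently, the minimal polynomial of $\theta$ over $\Q$ is a product of two conjugate factors over $K$. In particular, the number of split roots is even.

\begin{theorem}
\label{t:method}
Let $k = mn$ be as in (\ref{eq:k}). Let $\gamma \in K[y]$ have degree $d \geq 1$ and be coprime to $\bar\gamma$, and suppose that $\kappa(0) \equiv -1 \pmod{\sqrt{-3}}$. Let $2\mu$ be the number of split roots of $\Phi_n(\gamma,\bar\gamma)$, counted with multiplicity. Then there is a complete family with embedding degree $k$ and discriminant $3$ such that
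$$
\deg q = 2(n+1)^2d, \qquad \deg r = 2(n+1)\varphi(n)d + 2\mu.
$$
Its $\rho$-value is
\begin{equation}
\label{eq:rho}
\rho = \frac{(n+1)^2}{(n+1)\varphi(n) + \mu/d}.
\end{equation}
\end{theorem}

\begin{proof}
Since $\gamma$ is coprime to $\bar\gamma$, it has no rational root. Choose $b \in \Q^*$ with $\kappa(1/b) \neq 1$, and replace $\gamma(y)$ by $(1+by)^d\gamma(y/(1+by))$. This preserves the hypotheses and the numbers $d$ and $\mu$, and it makes $\kappa(\infty) \neq 1$. The only $n$th root of unity in $K$ is $1$. Hence $\Delta = \bar\gamma^n - \gamma^n$ now has degree $nd$, and $\Phi_n(\gamma,\bar\gamma)$ has degree $\varphi(n)d$.

Consider the irreducible factors of $\Phi_n(\gamma,\bar\gamma)$ over $\Q$ whose roots are split. For each of them choose one of its two factors over $K$, and let $M \in K[y]$ be the product of the chosen factors, with their multiplicities. Then $\deg M = \mu$ and
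$$
\Delta = \sqrt{-3}\, M\bar MN, \qquad N \in \Q[y],
$$
where $\gamma$, $\bar\gamma$, $M$, $\bar M$, and $N$ are pairwise coprime. Their product $W = \gamma\bar\gamma M\bar MN$ lies in $\Q[y]$ and has degree $(n+2)d$. By the Chinese remainder theorem, there is a unique $x_0 \in K[y]$ of degree less than $(n+2)d$ such that
\begin{equation}
\label{eq:crt}
\begin{aligned}
x_0 & \equiv \gamma && \pmod{\bar\gamma M}, \\
x_0 & \equiv \bar\gamma && \pmod{\gamma\bar M}, \\
x_0 & \equiv \gamma\kappa^{(n-1)/2} && \pmod{N}.
\end{aligned}
\end{equation}
Conjugation interchanges the first two congruences. It preserves the third, because $\bar\gamma\kappa^{-(n-1)/2} = \gamma\kappa^{-(n+1)/2}$ and $\kappa^n \equiv 1 \pmod N$. Therefore $x_0 \in \Q[y]$. Note also that $x_0$ is coprime to $W$. We substitute
$$
x = x_0 + \lambda W
$$
in (\ref{eq:pi}) and verify the hypotheses of Proposition \ref{p:specialize}.

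We begin with $q$. The congruences (\ref{eq:crt}) give $x^n \equiv \gamma^n$ modulo each of $\bar\gamma$, $M$, $\bar M$, and $N$. Hence
$$
\pi = 1 + (\eps x - \bar\gamma)H, \qquad \mbox{where} \quad H = \frac{x^n - \gamma^n}{\bar\gamma\Delta} \in K[y,\lambda].
$$
So $\pi$ is a polynomial, and
$$
\deg_y \pi = (n+1)(n+2)d - (n+1)d = (n+1)^2d.
$$
By Lemma \ref{l:irred}, $q$ is irreducible in $\Q(y)[\lambda]$. To conclude that it is irreducible in $\Q[y,\lambda]$, it suffices to show that $\pi(\theta,\lambda)$ is a nonzero polynomial in $\lambda$ for each $\theta \in \C$. If $W(\theta) \neq 0$, then it has degree $n+1$. If $\gamma(\theta) = 0$, then $x = \bar\gamma$ and $e = 1$ at $\theta$, so $\pi(\theta,\lambda) = \eps$. At any other root $\theta$ of $W$, the factor $\eps x - \bar\gamma$ is independent of $\lambda$, while the coefficient of $\lambda$ in $H$, namely $nx_0^{n-1}\gamma/\sqrt{-3}$, does not vanish. Thus $\pi(\theta,\lambda)$ is either $1$ or nonconstant.

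Next we define $r$. Let $R = \Phi_n(x,\gamma)$, and let $C \in K[y]$ be the content of $R$ as a polynomial in $\lambda$. By Gauss's lemma over $\C[y]$,
$$
C = \prod_\zeta \gcd(x_0 - \zeta\gamma,\, W),
$$
where $\zeta$ runs over the primitive $n$th roots of unity. Modulo $\bar\gamma M$ we have $x_0 - \zeta\gamma \equiv (1-\zeta)\gamma$, and modulo $\gamma$ we have $x_0 - \zeta\gamma \equiv \bar\gamma$. So $C$ is coprime to $\gamma\bar\gamma M$. Now let $\theta$ be a root of $\bar MN$ of multiplicity $\nu$. Then $\kappa(\theta)^n = 1$, and $\kappa - \kappa(\theta)$ vanishes to order $\nu$ at $\theta$. Hence
$$
x_0 - \zeta\gamma \equiv \gamma \cdot (\kappa(\theta)^a - \zeta) \pmod{(y-\theta)^\nu},
$$
where $a = -1$ if $\bar M(\theta) = 0$ and $a = (n-1)/2$ if $N(\theta) = 0$. In both cases $a$ is prime to $n$. So $\theta$ has multiplicity $\nu$ in $C$ if $\kappa(\theta)$ is a primitive $n$th root of unity, and multiplicity $0$ otherwise. This shows that $C = \Phi_n(\gamma,\bar\gamma)/M$ up to a constant.

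Put $r = R\bar R/(C\bar C)$. This polynomial is primitive over $\Q[y]$. By Lemma \ref{l:divides} and Gauss's lemma, it is irreducible in $\Q[y,\lambda]$ and divides $q+1-t$ and $\Phi_k(t-1)$. Its degree in $y$ is
$$
2\varphi(n)(n+2)d - 2(\varphi(n)d - \mu) = 2(n+1)\varphi(n)d + 2\mu.
$$

Finally, $\gamma(0) \neq 0$ and $\kappa(0)^n \neq 1$, so $W(0) \neq 0$. Thus $x(0,\lambda)$ takes every value in $\Q_\ell$ as $\lambda$ runs over $\Q_\ell$. Lemma \ref{l:local}, applied to the constant $\gamma(0)$, now gives the last hypothesis of Proposition \ref{p:specialize}.
\qed
\end{proof}

\begin{remark}
The gain comes from the congruence $x_0 \equiv \gamma \pmod M$, which cancels $M$ against the factor $x - \gamma$ of $x^n - \gamma^n$ rather than against $\Phi_n(x,\gamma)$. This is possible only at split roots. Indeed, suppose that $x \in \Q[y]$, that $x(\theta) = \gamma(\theta)$, and that $\sqrt{-3} \notin \Q(\theta)$. Conjugating over $\Q(\theta)$ gives $x(\theta) = \bar\gamma(\theta)$, so $\kappa(\theta) = 1$.
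\end{remark}

\section{Elliptic Curves with Embedding Degree $5m$ or $7m$}
\label{s:57}

In this section we apply Theorem \ref{t:method} with $n = 5$ and $n = 7$, choosing $\gamma$ so that every root of $\Phi_n(\gamma,\bar\gamma)$ is split.

Let $s = s_1/s_2 \in \Q(y)$ be a rational function of degree $d \geq 1$, written in lowest terms, and set $\gamma = \sqrt{-3}\,(s_1 + s_2\sqrt{-3})$. Then $\gamma$ has degree $d$ and is coprime to $\bar\gamma$, and
$$
\kappa = -\frac{s + \sqrt{-3}}{s - \sqrt{-3}}.
$$
In particular, $\kappa(0) \equiv -1 \pmod{\sqrt{-3}}$ if $s(0)$ is $-1$ or $\infty$. For prime $n$, the roots of $\Phi_n(\gamma,\bar\gamma)$ are the solutions of $F_n(s(y)) = 0$, where
$$
F_n(z) = \frac{(z+\sqrt{-3})^n + (z-\sqrt{-3})^n}{2z}.
$$
The two polynomials we need are
\begin{eqnarray*}
F_5(z) & = & z^4 - 30z^2 + 45, \\
F_7(z) & = & z^6 - 63z^4 + 315z^2 - 189.
\end{eqnarray*}
They are irreducible by Eisenstein's criterion at $5$ and $7$. So $s(\infty)$ is not a root of $F_n$, and $\Phi_n(\gamma,\bar\gamma)$ has $(n-1)d$ roots, counted with multiplicity. To make these roots split, we look for an identity $F_n(s) = U^2 + 3V^2$ with $U,V \in \Q(y)$. At any root where $V$ is finite and nonzero, $U/V$ is then a square root of $-3$.

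\begin{theorem}
\label{t:five}
For each $k \in \{5,10,15,30\}$ there is a complete family with embedding degree $k$, discriminant $3$, and $\rho = 18/13$.
\end{theorem}

\begin{proof}
Take $s = (y^2-3)/(y^2+3)$, so that $d = 2$ and $s(0) = -1$. Then
$$
F_5(s) = (s^2+3)^2 + 36(1-s^2) = (s^2+3)^2 + 3\left(\frac{12y}{y^2+3}\right)^2.
$$
At a root of $F_5(s)$ we have $y \neq 0$ and $y^2 + 3 \neq 0$, so all eight roots are split. Theorem \ref{t:method} applies with $\mu = 4$, and it gives $\deg q = 144$ and $\deg r = 104$.
\qed
\end{proof}

For $n = 7$ we need a rational curve on the surface $U^2 + 3V^2 = F_7(z)$, which is a conic bundle with six singular fibers. Koll\'ar and Mella \cite[Corollary 8]{km} show that a conic bundle with a rational point and at most seven singular fibers is unirational. We need some control over the curve, so we construct one explicitly. The idea, as in their work, is to use the tangent process on a family of curves of genus one.

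\begin{theorem}
\label{t:seven}
For each $k \in \{7,14,21,42\}$ there is a complete family with embedding degree $k$, discriminant $3$, and $\rho = 64/51$.
\end{theorem}

\begin{proof}
We have $F_7(1) = 64$, and the conic $X^2 + 3Y^2 = 64$ is parameterized by
$$
X = \frac{8(3-y^2)}{3+y^2}, \qquad Y = \frac{16y}{3+y^2}.
$$
Put $c = X + 61/2$ and $Z = (19X+128)/(2Y)$, and define
$$
U(z) = z^3 - \frac{63}{2}z + c, \qquad V(z) = Y + Z(z-1).
$$
The cubic
$$
F_7(z) - U(z)^2 = -2cz^3 - \frac{2709}{4}z^2 + 63cz - 189 - c^2
$$
has value $64 - X^2 = 3Y^2$ and derivative $57X + 384 = 6YZ$ at $z = 1$. Hence $F_7 - U^2 - 3V^2$ has a double root at $z = 1$. Its three roots have sum $-(2709/4 + 3Z^2)/(2c)$, so the third root is
\begin{equation}
\label{eq:s}
s = -2 - \frac{9(15X^2 + 1216X + 8912)}{(2X+61)(64-X^2)}.
\end{equation}
By construction $F_7(s) = U(s)^2 + 3V(s)^2$. The numerator in (\ref{eq:s}) does not vanish at $X = \pm 8$ or $X = -61/2$. Thus $s$ has degree $3$ in $X$ and degree $d = 6$ in $y$, and $s = \infty$ at $y = 0$.

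Let $\theta$ be a root of $F_7(s(y))$. Since $s(\theta)$ is neither $\infty$ nor $-2$, the value $X(\theta)$ is finite and different from $\pm 8$. So $U(s)$ and $V(s)$ are finite at $\theta$. Now
$$
6YV(s) = 2(64 - X^2) + 3(19X+128)(s-1)
$$
is a rational function of $X$ over $\Q$. It has a double pole at $X = \infty$ and three simple poles, so it has degree $5$. If $V(s)$ vanished at $\theta$, then $X(\theta)$, and hence $s(\theta)$, would have degree at most $5$ over $\Q$. This is impossible, because $F_7$ is irreducible of degree $6$.

All $36$ roots are therefore split. Theorem \ref{t:method} applies with $\mu = 18$, and it gives $\deg q = 768$ and $\deg r = 612$.
\qed
\end{proof}

\section{Families with a Constant Parameter}
\label{s:constant}

In this section we explain where the existing constructions sit in our framework. If $\gamma \in K$ is a constant, then (\ref{eq:pi}) is a polynomial of degree $n+1$ in $x$, and $r = \Phi_n(x,\gamma)\Phi_n(x,\bar\gamma)$ has degree $2\varphi(n)$. Whenever these polynomials define a family, it has the Brezing-Weng value $\rho = (n+1)/\varphi(n)$.

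\begin{example}
Taking $\gamma = \omega$ and $\eps = \bar\omega$ gives
$$
t = x+1, \qquad r = \Phi_{3n}(x), \qquad q = \frac{1}{3}(x-1)^2(x^{2n} + x^n + 1) + x.
$$
These are polynomials of the type introduced by Barreto, Lynn, and Scott \cite{bls1} and Brezing and Weng \cite{bw}, with $k = 3n$.
\end{example}

Choosing another constant $\gamma$ amounts to replacing a root of unity $\zeta$ by $\gamma\zeta$ as the generator of the field defined by $r$. Generators of this kind appear in the examples of Kachisa, Schaefer, and Scott \cite{kss}, and they are studied systematically by Yoon \cite{yoon} and by Gasnier and Guillevic \cite{gg}. Changing the constant affects whether $q$ can take prime values, but it leaves the degrees above unchanged.

Formula (\ref{eq:rho}) shows that a moving $\gamma$ without split roots gives exactly the same $\rho$-value as a constant one. In other words, nothing is lost by letting $\gamma$ move, and a single split root is enough for a strict improvement.

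\section{Higher Embedding Degrees}
\label{s:higher}

For $n > 7$ we do not know how to make all the roots of $\Phi_n(\gamma,\bar\gamma)$ split. In this section we show that linear algebra always provides one Galois orbit of split roots. We prescribe a root and then solve for $\gamma$, much as one does in constructing reducible substitutions into a polynomial (cf.\ Schinzel \cite{sch}).

\begin{lemma}
\label{l:orbit}
For every $n$ as in (\ref{eq:k}) there is a $\gamma \in K[y]$, coprime to $\bar\gamma$, such that $1 \leq \deg\gamma \leq \varphi(n)$, $\kappa(0) = -1$, and $\Phi_n(\gamma,\bar\gamma)$ has at least $2\varphi(n)$ split roots.
\end{lemma}

\begin{proof}
Let $f = \varphi(n)$, let $\zeta$ be a primitive $n$th root of unity, and let $L = K(\zeta)$. For $\theta \in L$, consider the $\Q$-linear map
$$
T_\theta : \{ g \in K[y] : \deg g < f\} \longrightarrow L, \qquad g \longmapsto g(\theta) - \zeta\bar g(\theta).
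$$
Both spaces have dimension $2f$, and the determinant of $T_\theta$ is a polynomial in the coordinates of $\theta$. We claim that this polynomial is not zero.

It suffices to check this after extending scalars to $\C$. Then $\theta$ becomes an arbitrary tuple $(\theta_1,\ldots,\theta_{2f})$ of complex numbers, indexed by the embeddings of $L$, and $(g,\bar g)$ becomes an arbitrary pair $(g_1,g_2)$ of complex polynomials of degree less than $f$. The kernel is defined by the equations
$$
g_1(\theta_i) = \eta_i\, g_2(\theta_i), \qquad i = 1,\ldots,2f,
$$
in which each primitive $n$th root of unity occurs exactly twice among the $\eta_i$. Suppose that $i < 2f$ and that we have chosen distinct $\theta_1,\ldots,\theta_i$ for which the first $i$ equations have a solution space of dimension $2f-i$. If a solution satisfies $g_1 = \eta_{i+1}g_2$ identically, then $g_2$ vanishes at no fewer than $i-1$ of the chosen points. Such solutions form a space of dimension at most $\max(0, f-i+1)$, which is less than $2f-i$. Hence some solution has $g_1 \neq \eta_{i+1}g_2$, and all but finitely many choices of $\theta_{i+1}$ lower the dimension by one. The claim follows by induction.

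We may therefore choose $\theta$ such that $L = \Q(\theta)$ and $T_\theta$ is bijective. Let $g$ satisfy $T_\theta(g) = -\sqrt{-3}\,(1+\zeta)/\theta$, and put $\gamma = \sqrt{-3} + yg$. Then $\deg \gamma \leq f$ and $\gamma(\theta) = \zeta\bar\gamma(\theta)$. The monic greatest common divisor of $\gamma$ and $\bar\gamma$ lies in $\Q[y]$. It does not vanish at $0$, and it does not vanish at $\theta$ because its degree is less than $2f$. After dividing $\gamma$ by it, we have $\gamma$ coprime to $\bar\gamma$, with $\kappa(0) = -1$ and $\kappa(\theta) = \zeta$. In particular, $\gamma$ is not constant. The $2f$ conjugates of $\theta$ are roots of $\Phi_n(\gamma,\bar\gamma)$, and they are split because each of them generates $L$.
\qed
\end{proof}

\begin{theorem}
\label{t:higher}
For every $k = mn$ as in (\ref{eq:k}) there is a complete family with embedding degree $k$, discriminant $3$, and
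$$
\rho \leq \frac{(n+1)^2}{(n+1)\varphi(n)+1} < \frac{n+1}{\varphi(n)}.
$$
In particular, if $n$ is prime then $\rho \leq (1 + 1/n)^2$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{t:method} to the polynomial $\gamma$ of Lemma \ref{l:orbit}, for which $\mu \geq \varphi(n) \geq d$.
\qed
\end{proof}

The following table compares Theorems \ref{t:five}, \ref{t:seven}, and \ref{t:higher} with the smallest values we know of in the literature \cite{fst}, \cite{yoon}, \cite{gg}. We omit $k = 10$, where Freeman's family is not complete but has $\rho = 1$.
$$
\begin{array}{|c|c|c|c|}
\hline
\ n\ & k & \mbox{ previous } \rho\ & \mbox{new } \rho \mbox{ (at most)} \\
\hline
5 & 5,\ 15,\ 30 & 1.500 & 18/13 \approx 1.385 \\
7 & \ 7,\ 14,\ 21,\ 42\ & 1.333 & 64/51 \approx 1.255 \\
11 & 11,\ 22,\ 33 & 1.200 & \ 144/121 \approx 1.190\ \\
13 & 13,\ 26,\ 39 & 1.167 & 196/169 \approx 1.160 \\
17 & 17,\ 34 & 1.125 & 324/289 \approx 1.121 \\
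19 & 19,\ 38 & 1.111 & 400/361 \approx 1.108 \\
23 & 23,\ 46 & 1.091 & 576/529 \approx 1.089 \\
25 & 25,\ 50 & 1.300 & 676/521 \approx 1.298 \\
\hline
\end{array}
$$
There are smaller improvements for $k = 29$, $31$, $35$, $37$, $41$, $43$, $47$, and $49$, which makes $29$ values of $k \leq 50$ in all. If $n$ has very many small prime factors, then our bound exceeds $2$, as the Brezing-Weng value does, and the Cocks-Pinch method is better than both.

\section{Conclusion}
\label{s:conclusion}

In Section \ref{s:method} we let the constant in the standard constructions vary, and we showed that the resulting $\rho$-value is determined by the proportion of split roots of $\Phi_n(\gamma,\bar\gamma)$. In Section \ref{s:57} we made every root split for $n = 5$ and $n = 7$. In Section \ref{s:higher} we produced split roots for every $n$, and so showed that the Brezing-Weng value is not optimal for any embedding degree of the form (\ref{eq:k}).

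The method has two limitations. First, the degrees are large: already for $k = 5$ we have $\deg r = 104$, so the improvement is an asymptotic one. Second, $\mu \leq \varphi(n)d/2$, so Theorem \ref{t:method} cannot give a $\rho$-value below
$$
\frac{2(n+1)^2}{(2n+3)\varphi(n)}.
$$
In particular, it cannot give curves of prime order. For prime $n$ this limit is $1 + 3/(2n) + O(1/n^2)$, while the Brezing-Weng value and the bound of Theorem \ref{t:higher} are both $1 + 2/n + O(1/n^2)$. We have attained the limit for $n = 5$ and $7$. To attain it for larger $n$ one needs a rational curve, not contained in a fiber, on a conic bundle with $\varphi(n) \geq 10$ singular fibers. This is beyond the range of \cite{km}, and we leave it as an open problem.

\begin{problem}
Given $n \geq 11$ prime to $6$, find a nonconstant $\gamma \in K[y]$, coprime to $\bar\gamma$, such that
\begin{enumerate}
\item $\gamma(0)/\bar\gamma(0) \equiv -1 \pmod{\sqrt{-3}}$, and
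\item every root of $\Phi_n(\gamma,\bar\gamma)$ generates a field containing $\sqrt{-3}$.
\end{enumerate}
\end{problem}

\end{document}
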